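\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Gizatullin's theorem for inseparable endomorphisms]
{Gizatullin's theorem for inseparable endomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We show that a surjective endomorphism of a normal projective surface
in positive characteristic either acts semi-simply on the N\'eron--Severi space
or preserves a fibration by curves of geometric genus at most one.
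No separability is assumed.
If the action is not semi-simple and the endomorphism is bijective,
then its square becomes a Frobenius morphism followed by an isomorphism
after a purely inseparable change of the surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of Gizatullin says that an automorphism of a projective surface
preserves a genus one fibration as soon as its action on the N\'eron--Severi space
has a non-trivial Jordan block.
Its proof starts from the invariance of the canonical class.
For a separable endomorphism, the ramification formula can take over this role.
For an inseparable endomorphism there is no such formula,
and the canonical divisor of the surface may even be ample (Example~\ref{ex-ample}).
In this paper we extend the theorem to all surjective endomorphisms
in every positive characteristic.

\begin{thm}[Fibration theorem]\label{main}
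Let $X$ be a normal projective surface over an algebraically closed field $k$
of characteristic $p>0$, and let $f:X\to X$ be a surjective $k$-morphism.
Assume that the action of $f^*$ on $N^1(X)\otimes\mathbb C$ is not diagonalizable.
Then the following assertions hold.
\begin{enumerate}
\item There are a fibration $\pi:X\to B$ over a smooth projective curve
and a morphism $b:B\to B$ such that $\pi\circ f=b\circ\pi$.
\item There are a finite universal homeomorphism $X\to Y$ to a normal projective surface
and an elliptic or quasi-elliptic fibration of $Y$
whose fibers are the images of the fibers of $\pi$.
\end{enumerate}
In particular, a general fiber of $\pi$ has geometric genus at most one.
\end{thm}

The obvious bijective endomorphisms with a Jordan block are
composites of automorphisms and Frobenius morphisms.
Up to a homeomorphism and an iteration, there are no others.

\begin{thm}[Bijective endomorphisms]\label{main-bij}
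In Theorem~\ref{main}, assume that $f$ is bijective and set $q:=\deg f$.
Then $Y$ can be chosen so that $f^2$ descends to an endomorphism of $Y$
which is the relative Frobenius morphism $Y\to Y^{(q)}$
followed by an isomorphism $Y^{(q)}\simeq Y$.
\end{thm}

Without the Jordan block this fails, already on $\mathbb P^2$ (Example~\ref{ex-plane}).
Theorem~\ref{main} also gives the following description of the growth of degrees.

\begin{cor}\label{growth}
Let $f$ be a surjective endomorphism of a normal projective surface $X$ over $k$,
let $H$ be an ample divisor, and let $\lambda$ be the spectral radius of $f^*$ on $N^1(X)$.
Then exactly one of the following holds.
\begin{enumerate}
\item $(f^n)^*H\cdot H\asymp\lambda^n$.
\item $(f^n)^*H\cdot H\asymp n^2\lambda^n$, $\lambda^2=\deg f$,
and $f$ preserves a fibration whose general fiber has geometric genus at most one.
\end{enumerate}
\end{cor}

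All these results concern morphisms.
We do not treat inseparable rational maps with points of indeterminacy.

\subsection{Related literature}

\subsubsection{Automorphisms}
The case of rational surfaces is due to \cite{Gizatullin}.
See \cite{Cantat} and \cite{DF} for compact K\"ahler surfaces and bimeromorphic maps,
\cite{CD} for rational surfaces in arbitrary characteristic,
and \cite{Grivaux} for an exposition.
Step~\ref{step-torsion} of the proof of Proposition~\ref{fibration}
adapts the classical argument, in which one restricts line bundles to an invariant curve of genus one.

\subsubsection{Endomorphisms}
Smooth complex projective surfaces with a non-invertible surjective endomorphism
were classified in \cite{Fujimoto} and \cite{Nakayama1}.
In positive characteristic, \cite{Nakayama2} studies separable endomorphisms of smooth surfaces.
As far as we know, Theorem~\ref{main} was not known for inseparable endomorphisms,
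even for bijective ones.

\subsubsection{Nef divisors of square zero}
A Jordan block produces a nef divisor $L$ with $L^2=0$,
and the problem is to show that $L$ comes from a fibration.
Such a divisor need not do so, even over $\overline{\mathbb F}_p$ (\cite{Totaro}).
If $L$ is orthogonal to the canonical divisor, one can use
the curves of canonical type of \cite{Mumford},
and the fact that in positive characteristic such a curve moves when its normal bundle is torsion
(\cite{Masek}).
We use them as in the proof of the abundance theorem for log surfaces in \cite{Tanaka}.

The new point is Theorem~\ref{canonical}:
the inequality $K\cdot L\leq 0$ holds on some surface which is universally homeomorphic to $X$.
The idea of building a purely inseparable morphism from a destabilizing subsheaf is well known;
see \cite{Ekedahl}, \cite{SB} and \cite{Langer}.
Here the subsheaf is the kernel of the differential of the endomorphism.

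\subsection{Outline of the paper}
Section~2 collects known results.
In Section~3 we extract two divisor classes $L$ and $D$ from the Jordan block.
In Section~4 we divide $f^2$ by as large a power of the Frobenius morphism as possible,
allowing purely inseparable changes of the surface.
In Section~5 we show that $K\cdot L\leq 0$ on one of the resulting surfaces.
Otherwise they would contain an infinite tower along which $K\cdot L$ and $K\cdot D$ are constant,
and this is incompatible with the Jordan block.
The main results are proved in Section~6.
Section~7 contains two examples.

\section{Notation and known results}

\subsection{Notation}
We work over an algebraically closed field $k$ of characteristic $p>0$.
A \emph{surface} is a normal projective variety of dimension two.
A \emph{fibration} is a morphism $\pi$ from a surface to a smooth projective curve
with $\pi_*\OO=\OO$.
Its general fiber is integral (\cite[Corollary~7.3]{Badescu}).
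We write $N^1(X)$ for the $\Q$-vector space of $\Q$-Cartier divisors modulo numerical equivalence.
By the Hodge index theorem, its intersection form has signature $(1,\rho(X)-1)$.

The intersection number of a Weil divisor and a Cartier divisor is an integer.
If $h:Y'\to Y$ is a finite surjective morphism of surfaces,
$Z$ is a Weil divisor on $Y$ and $A\in N^1(Y)$, then $h^*Z$ is a Weil divisor and
\begin{equation}\label{projection}
h^*Z\cdot h^*A=(\deg h)\,Z\cdot A.
\end{equation}
If $h$ is separable, then $K_{Y'}\sim h^*K_Y+R$ for an effective Weil divisor $R$.
We identify reflexive sheaves of rank one with Weil divisor classes.

We also use finite morphisms which lie over a positive or negative power
of the Frobenius automorphism of $k$.
Such a morphism becomes a $k$-morphism when we twist the structure morphism of its target.
The twist changes neither the sheaf of differentials nor intersection numbers,
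so the formulas above remain valid.
For a field $E$ which is finitely generated over $k$, we set $\Omega_E:=\Omega_{E/k}$.
For $x\in E$, we have $dx=0$ if and only if $x\in E^p$.

A surjective endomorphism $f$ of a surface $X$ is finite.
Indeed, $f^*$ is injective on $N^1(X)$, hence bijective, and so $f$ contracts no curve.

\subsection{Known results}

\begin{fact}[\cite{RS}, \cite{Ekedahl}]\label{foliation}
Let $\pi:Y\to Y'$ be a finite purely inseparable morphism of surfaces of degree $p$.
Let $W\subset\Omega_Y^{**}$ be the saturation of the image of $\pi^*\Omega_{Y'}$,
which has rank one. Then
$$\pi^*K_{Y'}\sim pK_Y-(p-1)W.$$
\end{fact}

This is usually written as $K_Y\sim\pi^*K_{Y'}+(p-1)c_1(\mathcal F)$,
where $\mathcal F\subset T_Y$ is the annihilator of $W$, so that $c_1(\mathcal F)=W-K_Y$.
Being a statement about Weil divisor classes, it may be checked outside finitely many points.

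\begin{fact}\label{abundance}
Let $S$ be a smooth projective surface.
\begin{enumerate}
\item A nef Cartier divisor $L$ with $\kappa(S,L)=1$ is semi-ample
{\rm(\cite[Theorem~4.1]{Fujita})}.
\item If $K_S$ is nef, then it is semi-ample
{\rm(\cite{Mumford}, \cite{BM}; see also \cite[Theorem~1.2]{Tanaka})}.
\item If $K_S\equiv0$ and $\rho(S)\geq3$, then $S$ is an abelian surface,
a K3 surface or an Enriques surface {\rm(\cite{BM})}.
\end{enumerate}
\end{fact}

A non-zero effective divisor $\Gamma=\sum n_iC_i$ on a smooth projective surface $S$
is an \emph{indecomposable curve of canonical type} if its support is connected,
$\gcd(n_i)=1$, and $K_S\cdot C_i=\Gamma\cdot C_i=0$ for all $i$.

\begin{fact}\label{canonical-type}
Let $\Gamma\subset S$ be an indecomposable curve of canonical type.
\begin{enumerate}
\item $h^0(\Gamma,\OO_\Gamma)=h^1(\Gamma,\OO_\Gamma)=1$
{\rm(\cite[pp.~332--333]{Mumford})}.
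\item If $\OO_\Gamma(\Gamma)$ is torsion, then $\kappa(S,\Gamma)=1$
{\rm(\cite[Lemma on p.~682]{Masek}; see also \cite[Section~3]{Tanaka})}.
\end{enumerate}
\end{fact}

\begin{fact}[cf.\ {\cite[Lemma~1.4]{Keel}}]\label{homeo}
For a finite universal homeomorphism $Z'\to Z$ of schemes of finite type over $k$,
the kernel and the cokernel of $\Pic Z\to\Pic Z'$ are killed by a power of $p$.
\end{fact}

\section{The Jordan block}

\begin{nota}\label{setting}
Until the end of the proof of Theorem~\ref{main-bij},
$X$ and $f$ are as in Theorem~\ref{main}. We set
$$q:=\deg f,\qquad u:=q^{-1}(f^2)^*.$$
Then $u$ is an isometry of $N^1(X)$ which preserves the ample cone.
Let $u=u_s\exp(N)$ be its Jordan decomposition over $\Q$.
Here $u_s$ is a semi-simple isometry, and $N$ is a non-zero nilpotent skew-adjoint operator.
Both commute with $f^*$ and with each other.
We fix an ample class $H$ and set
$$D:=NH,\qquad L:=N^2H.$$
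\end{nota}

The first lemma is standard hyperbolic geometry.
We include the proof because $u$ need not preserve a lattice.

\begin{lem}\label{linear}
The following assertions hold.
\begin{enumerate}
\item $L$ is nef and non-zero, $L^2=L\cdot D=0$ and $D^2<0$.
\item $uL=L$ and $uD=D+L$. Moreover, $f^*L$ is a positive multiple of $L$.
\item $u^nH=u_s^nH+nD+\frac{n^2}{2}L$, and the sequence $u_s^n$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m\geq1$ be maximal with $N^m\neq0$.
If $2j>m$, then $\im N^j$ is totally isotropic, so its dimension is at most one.
If $m\geq3$, this fails for $j=m-1$.
If $m=1$, then $N$ has rank one, whereas a skew-adjoint operator has even rank.
Hence $m=2$ and $\im N^2$ is an isotropic line.
The kernel of the self-adjoint operator $N^2$ is the orthogonal complement of this line,
which does not contain $H$ by the Hodge index theorem.
Thus $L\neq0$, $\im N^2=\Q L$ and $H\cdot L\neq0$.
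Skew-adjointness gives $L^2=L\cdot D=0$ and $D^2=-H\cdot L\neq 0$.
Since $L^\perp/\Q L$ is negative definite, $D^2<0$.

On this definite space, $N$ induces a nilpotent skew-adjoint operator, which must be zero.
So $N(L^\perp)\subset\Q L$ and $\im N=\Q D\oplus\Q L$.
Now $f^*$ preserves the line $\im N^2$ and each half of the cone $\{x^2\geq0\}$.
Hence $f^*L$ is a positive multiple of $L$, and $u_sL=uL=cL$ for some $c>0$.
As $u_s$ commutes with $N$ and $ND=L$, we have $u_sD\in cD+\Q L$.
Comparing squares, we get $c=1$.
Being semi-simple, $u_s$ is the identity on $\im N$.
This gives (2) and the formula in (3).

The operator $u_s$ acts trivially on $\Q L$ and on $N^1(X)/L^\perp$,
and isometrically on the definite space $L^\perp/\Q L$.
So its eigenvalues have absolute value one, and its powers are bounded.
Finally, $L=\lim 2n^{-2}u^nH$ is nef.
\end{proof}

The next lemma will be used many times.

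\begin{lem}\label{orthogonal}
If $C$ is a curve on $X$ with $L\cdot C=0$, then $D\cdot C=0$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of curves $C$ with $L\cdot C=0$ and $D\cdot C\neq0$.
On a resolution of $X$, the proper transforms of these curves
define non-zero vectors in the negative definite space $L^\perp/\Q L$.
The product of the vectors given by two distinct curves is non-negative,
that is, their angle is at least $\pi/2$.
Hence $\mathcal C$ is finite.

By Lemma~\ref{linear}(2) and the projection formula,
a curve $C$ belongs to $\mathcal C$ if and only if $f^2(C)$ does.
So $f^2$ induces a surjection $\mathcal C\to\mathcal C$, which is a permutation.
Suppose that $C\in\mathcal C$.
Then $(f^{2m})_*C=cC$ for some positive integers $m$ and $c$.
Intersecting with $D$, we obtain $c=q^m$.
It follows that $u^{mj}H\cdot C=H\cdot C$ for all $j\geq 1$.
But $u^{mj}H\cdot C$ is unbounded by Lemma~\ref{linear}(3).
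Thus $\mathcal C$ is empty.
\end{proof}

\section{Purely inseparable models}

\subsection{Adapted models}
Let $K$ be the function field of $X$ and let $P$ be its perfect closure.
We denote by $F:P\to P$ the automorphism $x\mapsto x^p$.

\begin{dfn}
A \emph{model} is a subfield $E\subset P$, finitely generated over $k$, whose perfect closure is $P$.
We write $X_E$ for the topological space $X$ with the structure sheaf $\OO_X^{\rm perf}\cap E$,
and $K_E$ for its canonical divisor.
\end{dfn}

We have $[E:E^p]=p^2$.
For $n\gg0$ we have $K^{p^n}\subset E$, and $X_E$ is the normalization of $(X,\OO_X^{p^n})$ in $E$.
So $X_E$ is a surface with function field $E$.
An inclusion $E\subset E'$ of models gives a finite universal homeomorphism $X_{E'}\to X_E$.
By Fact~\ref{homeo}, the pull-backs along these morphisms
identify all the spaces $N^1(X_E)$ with $N^1(X)$.
We regard $L$ and $D$ as classes on every $X_E$ in this way.
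When the model changes, the intersection numbers of a given curve
are all multiplied by the same positive number.
Therefore Lemma~\ref{orthogonal} and the nefness of $L$ give, on every $X_E$,
\begin{equation}\label{effective}
R\geq0\ \text{ and }\ R\cdot L=0\quad\Longrightarrow\quad R\cdot D=0.
\end{equation}

The endomorphism $(f^2)^*$ of $K$ extends uniquely to an endomorphism $\varphi$ of $P$,
which commutes with $F$.
Let $e\in\mathbb Z$, and let $E$ and $E'$ be models with $F^e\varphi(E)\subset E'$.
Then $F^e\varphi$ defines a finite surjective morphism $X_{E'}\to X_E$.
It is $f^2$ on the topological spaces, and it acts on $N^1$ as $p^equ$.
If $E=E'$, its degree is therefore $(p^eq)^2$.
In particular, the integers $e$ for which $F^e\varphi$ maps some model into itself are bounded below.

\begin{dfn}
Let $e$ be the least such integer. We set
$$\psi:=F^e\varphi,\qquad r:=p^eq.$$
A model $E$ is \emph{adapted} if $\psi(E)\subset E$.
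In this case, $h_E:X_E\to X_E$ denotes the morphism defined by $\psi$.
\end{dfn}

Since $\varphi(K)\subset K$, we have $e\leq0$.
By the minimality of $e$,
\begin{equation}\label{minimal}
\psi(E)\not\subset E^p\quad\text{for every model }E.
\end{equation}
Let $E$ be adapted.
The degree of $h_E$ is $r^2$, and its separable degree is $s:=[P:\psi(P)]$.
We write
$$r^2=sp^a.$$
The numbers $s$ and $a$ do not depend on $E$.
As $s$ is the square of the separable degree of $f$, \emph{the integer $a$ is even}.
We have $h_E^*L=rL$ and $h_E^*(D-L)=rD$.
So (\ref{projection}) gives, for every Weil divisor $Z$ on $X_E$,
\begin{equation}\label{pull}
h_E^*Z\cdot L=r\,Z\cdot L,\qquad h_E^*Z\cdot D=r\,Z\cdot(D-L).
\end{equation}

\subsection{The inseparable case}
In this subsection we assume $a>0$, so that $a\geq2$ and $r>1$.
For an adapted model $E$, let $E_{\rm sep}$ be the separable closure of $\psi(E)$ in $E$,
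and define $\sigma(E)$ to be the compositum
$$\sigma(E):=E^p\,\psi(E).$$

\begin{lem}\label{fields}
Let $E$ be an adapted model.
Choose $y\in\psi(E)\setminus E^p$ and $x\in E\setminus E^p(y)$.
\begin{enumerate}
\item $E=E_{\rm sep}(x)$, and $x^{p^a}\in E_{\rm sep}\setminus E_{\rm sep}^p$.
\item $\sigma(E)=E_{\rm sep}(x^p)=E^p(y)$. It is an adapted model and $[E:\sigma(E)]=p$.
\item $\sigma^a(E)=E_{\rm sep}$.
\item $\psi^2(E)\not\subset E^p$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $y$ exists by (\ref{minimal}).

(1) We have $E=E^p(x,y)$, hence $E=E^{p^n}(x,y)$ for every $n$.
Taking $n\gg0$, we get $E=E_{\rm sep}(x)$.
So $x$ is purely inseparable of degree $p^a$ over $E_{\rm sep}$.

(2) As $E_{\rm sep}/\psi(E)$ is separable, $E_{\rm sep}=E_{\rm sep}^p\,\psi(E)$.
Hence $\sigma(E)=E^pE_{\rm sep}=E_{\rm sep}(x^p)$, which has index $p$ in $E$.
Its subfield $E^p(y)$ has the same index.
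Every field between $E_{\rm sep}$ and $E$ is an adapted model, since it contains $\psi(E)$.

(3) Set $E_{(i)}:=E_{\rm sep}(x^{p^i})$ for $0\leq i\leq a$.
These are adapted models.
For $i<a$, we have $\sigma(E_{(i)})\subset E_{(i+1)}$, and both fields have index $p$ in $E_{(i)}$.
So they are equal.

(4) The field $E_{\rm sep}\cap E^p$ lies between $E_{\rm sep}^p$ and $E_{\rm sep}$.
It contains $x^{p^a}$ but not $y$.
Since $[E_{\rm sep}:E_{\rm sep}^p]=p^2$, it is equal to $E_{\rm sep}^p(x^{p^a})$.
Suppose that $\psi^2(E)\subset E^p$. As $a\geq2$, we obtain
$$\psi(\sigma(E))=\psi(E)^p\,\psi^2(E)\subset E_{\rm sep}^p(x^{p^a})
\subset E_{\rm sep}^p(x^{p^2})=\sigma(E)^p.$$
This contradicts (\ref{minimal}).
\end{proof}

Let $W_E\subset\Omega_{X_E}^{**}$ be the saturated subsheaf with generic fiber $E\,dy$.
By Lemma~\ref{fields}(2), this line is spanned by $d\psi(E)$, and also by $d\sigma(E)$.
Fact~\ref{foliation} for $\pi:X_E\to X_{\sigma(E)}$ reads
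\begin{equation}\label{cbf}
\pi^*K_{\sigma(E)}\sim pK_E-(p-1)W_E.
\end{equation}

\begin{lem}\label{conormal}
For every adapted model $E$, we have $W_E\cdot L\leq0$.
If $W_E\cdot L=0$, then $W_E\cdot D=0$.
\end{lem}

\begin{proof}
Since $\psi(E)\subset E^p(y)$, we have $\psi^2(E)\subset E^p(\psi(y))$.
So $\psi(y)\notin E^p$ by Lemma~\ref{fields}(4),
and $d\psi(y)$ is a non-zero element of $E\,dy$.
As $W_E$ is saturated, the pull-back of forms gives a non-zero map $h_E^*W_E\to W_E$
outside finitely many points.
Thus $W_E\sim h_E^*W_E+R$ with $R\geq0$. By (\ref{pull}),
$$(1-r)\,W_E\cdot L=R\cdot L\geq0.$$
Since $r>1$, the first assertion follows.
If $W_E\cdot L=0$, then $R\cdot L=0$.
Hence $(1-r)\,W_E\cdot D=R\cdot D=0$ by (\ref{pull}) and (\ref{effective}).
\end{proof}

The next lemma says that the operation $\sigma$ can be reversed as long as $K_E\cdot L$ is positive.

\begin{lem}\label{backward}
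Let $E$ be an adapted model with $K_E\cdot L>0$.
Then there is an adapted model $E'$ with $\sigma(E')=E$.
\end{lem}

\begin{proof}
\setcounter{step}{0}
Set $Y:=X_E$ and $M:=\psi(E)$. We identify the function field of $Y$ with $M$ by $\psi$.
For a finite extension $M'/M$, let $\nu:Y_{M'}\to Y$ be the normalization of $Y$ in $M'$.
For $M'=E$, this is the morphism $h_E$.

Let $\Lambda\subset M'\otimes_M\Omega_M$ be a line.
Let $Q(\Lambda)$ be the double dual of the image of $\nu^*\Omega_Y$
in $(M'\otimes_M\Omega_M)/\Lambda$.
We call $\Lambda$ \emph{destabilizing} if $Q(\Lambda)\cdot\nu^*L\leq0$.
Outside finitely many points, $Q(\Lambda)$ is an invertible quotient of $\nu^*\Omega_Y$.
So its class is compatible with finite pull-backs,
and by (\ref{projection}) the condition does not change when $M'$ is enlarged.

\begin{step}
For each $M'$, there is at most one destabilizing line.

Indeed, if $\Lambda_1\neq\Lambda_2$, then
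$\nu^*\Omega_Y\to Q(\Lambda_1)\oplus Q(\Lambda_2)$ is generically bijective.
Taking determinants, we get
$$(Q(\Lambda_1)+Q(\Lambda_2))\cdot\nu^*L\geq\nu^*K_Y\cdot\nu^*L>0.$$
\end{step}

\begin{step}
We show that the kernel $\Lambda$ of $E\otimes_M\Omega_M\to\Omega_E$ is defined over $M$.

The image of this map is $E\,dy$.
So $\Lambda$ is a line and $Q(\Lambda)$ is a subsheaf of $W_E$.
Since $h_E^*L=rL$ is nef, $\Lambda$ is destabilizing by Lemma~\ref{conormal}.
Set $w:=x^{p^a}$, with $x$ as in Lemma~\ref{fields}.
Then $dw$ is a non-zero element of $\Omega_{E_{\rm sep}}=E_{\rm sep}\otimes_M\Omega_M$,
and it maps to zero in $\Omega_E$. So it spans $\Lambda$.

Let $M'$ be a Galois closure of $E_{\rm sep}/M$.
The line $M'dw$ is destabilizing, and so are its Galois conjugates.
By Step~1, it is Galois invariant.
Hence it comes from a line $\Lambda_0\subset\Omega_M$, and $\Lambda=E\otimes_M\Lambda_0$.
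\end{step}

\begin{step}
We find an element $v\in M\setminus M^p$ which lies in $E^p$.

Let $\delta$ be a non-zero derivation of $M$ which annihilates $\Lambda_0$.
Since $E_{\rm sep}/M$ is separable, we have $E_{\rm sep}=M\otimes_{M^p}E_{\rm sep}^p$,
and $\delta\otimes1$ is the unique extension of $\delta$ to $E_{\rm sep}$.
This extension kills $w\notin E_{\rm sep}^p$.
Its kernel is $(\ker\delta)\otimes_{M^p}E_{\rm sep}^p$, so $\ker\delta\neq M^p$.
Take $v\in\ker\delta\setminus M^p$.
Then $dv\in\Lambda_0$, so $dv$ vanishes in $\Omega_E$. This means that $v\in E^p$.
\end{step}

\begin{step}
Write $v=\psi(z)$ with $z\in E\setminus E^p$, and set $E':=E(z^{1/p})$.
By Step~3, $\psi(E')\subset E$. Hence $E'$ is adapted and $\sigma(E')\subset E$.
Both $\sigma(E')$ and $E$ have index $p$ in $E'$, so they coincide.
\end{step}
\end{proof}

\section{The canonical degree}

\begin{thm}\label{canonical}
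There is an adapted model $E$ such that $K_E\cdot L\leq0$.
\end{thm}

\begin{proof}[Proof of the case where $a=0$]
Let $E$ be any adapted model.
Then $h_E$ is separable, so $K_E\sim h_E^*K_E+R$ with $R\geq0$.
By (\ref{pull}), $(1-r)K_E\cdot L\geq0$. This is enough if $r>1$.
If $r=1$, then $h_E$ is an isomorphism of schemes and $R=0$.
In this case, (\ref{pull}) gives $K_E\cdot D=K_E\cdot(D-L)$, that is, $K_E\cdot L=0$.
\end{proof}

\begin{proof}[Proof of the case where $a>0$]
\setcounter{step}{0}
Suppose that $K_E\cdot L>0$ for all adapted models $E$.
By Lemma~\ref{backward}, there is an infinite tower of adapted models
$$E_0\subset E_1\subset E_2\subset\cdots,\qquad\sigma(E_{j+1})=E_j.$$
Set $Y_j:=X_{E_j}$.
After replacing $H$ by a multiple, we may assume that $L$ is the class of a Cartier divisor on $Y_0$,
and hence on every $Y_j$.

\begin{step}
We may assume that the numbers $K_{Y_j}\cdot L$ and $K_{Y_j}\cdot D$ do not depend on $j$.

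By (\ref{projection}) and (\ref{cbf}), for every $A\in N^1(X)$ we have
$$K_{Y_{j+1}}\cdot A=K_{Y_j}\cdot A+\frac{p-1}{p}\,W_{E_{j+1}}\cdot A.$$
Take $A=L$. By Lemma~\ref{conormal}, the positive integers $K_{Y_j}\cdot L$ do not increase.
Dropping finitely many models, we may assume that they are constant.
Then $W_{E_{j+1}}\cdot L=0$ for all $j$, so $W_{E_{j+1}}\cdot D=0$ by the same lemma.
Taking $A=D$, we see that $K_{Y_j}\cdot D$ is constant too. We write
$$\ell:=K_{Y_j}\cdot L>0,\qquad d:=K_{Y_j}\cdot D.$$
\end{step}

\begin{step}
We prove that $s=r$.

By Lemma~\ref{fields}(3), $E_j$ is the separable closure of $\psi(E_{j+a})$ in $E_{j+a}$.
So $\psi$ defines a finite separable morphism
$$g_j:Y_j\to Y_{j+a}$$
of degree $s$, with $g_j^*L=rL$ and $g_j^*(D-L)=rD$.
By (\ref{projection}), every Weil divisor $Z$ on $Y_{j+a}$ satisfies
\begin{equation}\label{pull2}
g_j^*Z\cdot L=\frac sr\,Z\cdot L,\qquad g_j^*Z\cdot D=\frac sr\,Z\cdot(D-L).
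\end{equation}
Write $K_{Y_0}\sim g_0^*K_{Y_a}+R$ with $R\geq0$. Then
$$0\leq R\cdot L=\Bigl(1-\frac sr\Bigr)\ell,$$
so $s\leq r$.
On the other hand, pull back $K_{Y_{na}}$ by $g_{(n-1)a}\circ\cdots\circ g_a\circ g_0$.
We obtain a Weil divisor on $Y_0$ whose intersection number with $L$ is $(s/r)^n\ell$.
This number is a positive integer for every $n$. Hence $s\geq r$.
\end{step}

\begin{step}
By Step~2 we have $R\cdot L=0$, and therefore $R\cdot D=0$ by (\ref{effective}).
But (\ref{pull2}) gives
$$R\cdot D=K_{Y_0}\cdot D-K_{Y_a}\cdot(D-L)=d-(d-\ell)=\ell>0.$$
\end{step}
This contradiction proves the theorem.
\end{proof}

\section{The invariant fibration}

Let $E$ be a model as in Theorem~\ref{canonical}.
Every $E^{p^n}$ has the same properties, so we may assume that $E\subset K$.
Set $Y:=X_E$. Then we have a finite universal homeomorphism $X\to Y$.
Since $e\leq0$, we have $\varphi(E)\subset E$.
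Hence $f^2$ descends to a $k$-morphism $f_Y:Y\to Y$, which satisfies
\begin{equation}\label{fY}
f_Y^*L\equiv qL,\qquad f_Y^*D\equiv q(D+L).
\end{equation}

\begin{prop}\label{fibration}
The surface $Y$ has an elliptic or quasi-elliptic fibration
whose fibers are numerically proportional to $L$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
After replacing $H$ by a multiple, we represent $L$ and $D$ by Cartier divisors on $Y$.
Let $\widetilde Y\to Y$ be a resolution.
Contracting $L$-trivial $(-1)$-curves as long as possible,
we obtain a birational morphism $\tau:\widetilde Y\to S$ to a smooth projective surface.
At each stage, every $L$-trivial curve is $D$-trivial by (\ref{effective}).
So $L$ and $D$ descend to Cartier divisors on $S$, which we denote by the same letters.
We have $K_S\cdot L=K_Y\cdot L\leq0$.
Lemma~\ref{linear}(1) holds on $S$, and it implies $\rho(S)\geq3$.

\begin{step}
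We show that $K_S\cdot L=0$.

Suppose that $K_S\cdot L<0$.
Then $\kappa(S,L)=1$ by the Riemann--Roch theorem,
and $L$ defines a fibration by Fact~\ref{abundance}(1).
By adjunction, its general fiber is $\mathbb P^1$.
Hence $L^\perp\subset N^1(S)$ is spanned by components of fibers.
The class $D$ lies in $L^\perp$ and is orthogonal to all these components.
This contradicts $D^2<0$.
\end{step}

\begin{step}
We show that $K_S\equiv\gamma L$ for some $\gamma\in\Q$.

Since $\rho(S)\geq3$, every $K_S$-negative extremal ray is spanned by a $(-1)$-curve $C$.
By the construction of $S$, we have $L\cdot C\geq1$.
So $K_S+L$ is nef by the cone theorem.
As $(K_S+L)\cdot L=0$, the claim follows from the Hodge index theorem.
\end{step}

\begin{step}
It is enough to find a fibration of $S$ whose fibers are numerically proportional to $L$.

Indeed, by Step~1 its general fiber has arithmetic genus one.
The exceptional curves of $\widetilde Y\to Y$ are $L$-trivial, so they lie in fibers.
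Thus the fibration descends to $Y$, with the same general fiber.
\end{step}

\begin{step}
We reduce to the case where $S$ is a rational, K3 or Enriques surface and $\kappa(S,L)=0$.

If $\gamma>0$, then Fact~\ref{abundance}(2) gives the fibration.
Assume that $S$ is an abelian surface.
Since $L^2=0$ and $L\not\equiv0$, the kernel of the homomorphism $S\to\Pic^0S$ defined by $L$
is one-dimensional.
It contains an elliptic curve $C$ with $L\cdot C=0$, and we can take $S\to S/C$.

If $\gamma=0$ and $S$ is not abelian, then $S$ is a K3 or an Enriques surface by Fact~\ref{abundance}(3).
If $\gamma<0$, then $S$ is birationally ruled.
It is rational, because $K_S^2=0$ and $\rho(S)\geq3$.
In these three cases $\chi(\OO_S)\geq1$, so $\kappa(S,L)\geq0$ by the Riemann--Roch theorem.
If $\kappa(S,L)=1$, we are done by Fact~\ref{abundance}(1).
\end{step}

In the remaining case we derive a contradiction.
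Numerically trivial line bundles on $S$ are torsion, and the same holds on $\widetilde Y$ and on $Y$.
So the relations (\ref{fY}) are $\Q$-linear equivalences.

Take an effective divisor in $|mL|$ on $S$, for some $m>0$.
Its prime components are $L$-trivial, and hence $K_S$-trivial by Step~2.
Each of its connected components has square zero,
so it is $\Q$-linearly equivalent to a multiple of $L$.
As $\kappa(S,L)=0$, there is only one connected component.
Thus the divisor is a multiple of an indecomposable curve of canonical type $\Gamma$.
Set $\widetilde\Gamma:=\tau^*\Gamma$ and $\widetilde Z:=\widetilde\Gamma_{\rm red}$.
We have $R\tau_*\OO_{\widetilde\Gamma}=\OO_\Gamma$ by the projection formula.

Let $Z\subset Y$ be the reduced support of the unique effective $\Q$-divisor
which is $\Q$-linearly equivalent to $L$.
Its preimage in $\widetilde Y$ is $\widetilde Z$.
By the uniqueness and (\ref{fY}), $f_Y$ restricts to an endomorphism of $Z$.

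\begin{step}\label{step-torsion}
We show that $L|_Z$ is torsion.

Let $G$ be the quotient of $\Pic^0Z$ by its maximal smooth connected unipotent subgroup.
This subgroup is killed by a power of $p$, so $(\Pic^0Z)(k)\otimes\Q=G(k)\otimes\Q$.
The morphism $\widetilde Z\to Z$ has connected fibers.
By its Stein factorization and Fact~\ref{homeo},
the kernel of $\Pic^0Z\to\Pic^0\widetilde Z$ is killed by a power of $p$.
So the reduced identity component of the kernel is unipotent, and
$$\dim G\leq h^1(\OO_{\widetilde Z})\leq h^1(\OO_{\widetilde\Gamma})=h^1(\OO_\Gamma)=1$$
by Fact~\ref{canonical-type}(1).
Hence $G$ is trivial, $\mathbb G_m$ or an elliptic curve.
In particular, the endomorphism $\alpha:=f_Y^*-q$ of $G$ is zero or has finite kernel.

Both $L$ and $D$ have degree zero on all the components of $Z$.
So they define elements $[L]$ and $[D]$ of $G(k)\otimes\Q$, and (\ref{fY}) gives
$$\alpha[L]=0,\qquad\alpha[D]=q[L].$$
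If $\alpha$ has finite kernel, the first equation gives $[L]=0$.
If $\alpha=0$, the second one does.
\end{step}

\begin{step}
By Step~\ref{step-torsion}, $L|_{\widetilde Z}$ is torsion,
and so is $L|_{\widetilde\Gamma}$ by Fact~\ref{homeo}.
Since $\tau_*\OO_{\widetilde\Gamma}=\OO_\Gamma$, the line bundle $L|_\Gamma$ is torsion.
As $\Gamma$ is $\Q$-linearly equivalent to a multiple of $L$,
the line bundle $\OO_\Gamma(\Gamma)$ is torsion as well.
Now Fact~\ref{canonical-type}(2) gives $\kappa(S,L)=1$, a contradiction.
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y\to B'$ be the fibration of Proposition~\ref{fibration},
and let $\pi:X\to B$ be given by the Stein factorization of $X\to Y\to B'$.
Then (2) holds.
A curve is contracted by $\pi$ if and only if it is $L$-trivial.
By Lemma~\ref{linear}(2), $f$ sends $L$-trivial curves to $L$-trivial curves.
So $\pi\circ f$ contracts the fibers of $\pi$, and it factors through $\pi$. This is (1).
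The last assertion holds because universal homeomorphisms of curves preserve the geometric genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-bij}]
Since $f$ is bijective, $s=1$ and $r^2=p^a$.
Suppose that $a>0$.
Let $T\subset E$ be the function field of $B'$, which is algebraically closed in $E$.
The homeomorphism $h_E$ sends fibers to fibers, and the fibers are connected.
So it induces a bijective morphism $B'\to B'$, whose degree is $r$ because $h_E^*L=rL$.
Hence $\psi(T)=T^r$.

Take $t\in T\setminus T^p$. Then $t\notin E^p$.
As $t^r\in\psi(E)$ and $[E:\psi(E)]=r^2>r$,
the element $t$ does not generate $E$ over $\psi(E)=E_{\rm sep}$.
By Lemma~\ref{fields}(1) and (2), $t\in\sigma(E)$, and so $\sigma(E)=E^p(t)$.
Since $\psi(t)\in T^r\subset E^p$, we obtain
$$\psi^2(E)\subset\psi(\sigma(E))\subset E^p.$$
This contradicts Lemma~\ref{fields}(4).

Therefore $a=0$ and $r=1$. Thus $\psi(E)=E$ and $q=p^{-e}$, so $\varphi(E)=E^q$.
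This means that the finite morphism $f_Y$ is the relative Frobenius morphism $Y\to Y^{(q)}$
followed by a finite birational morphism to $Y$.
The latter is an isomorphism because $Y$ is normal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
Since $(f^n)^*$ preserves the nef cone,
its operator norm is comparable with $(f^n)^*H\cdot H$, uniformly in $n$.
If $f^*$ is diagonalizable, this norm is comparable with $\lambda^n$.
Otherwise, Lemma~\ref{linear}(3) shows that it is comparable with $n^2(\deg f)^{n/2}$,
first for even $n$ and then for all $n$.
In this case, Theorem~\ref{main} gives the fibration.
\end{proof}

\section{Examples}

The first example shows that the passage from $X$ to $Y$ cannot be avoided.

\begin{ex}[cf.\ Theorem~\ref{main} and Theorem~\ref{canonical}]\label{ex-ample}
For every $p$, there are a surface $X$ with $K_X$ ample
and a bijective endomorphism $f$ of $X$ such that $f^*$ is not diagonalizable.
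In particular, $X$ itself has no elliptic or quasi-elliptic fibration.
\end{ex}

\begin{proof}[Construction]
Let $C$ be an elliptic curve defined over $\mathbb F_p$, and set $S:=C\times C$.
Let $\Phi:S\to S$ be the $k$-linear Frobenius endomorphism, and let $g(x,y):=(x,x+y)$.
On $N^1(S)$, the operator $g^*$ is unipotent and non-trivial,
$p^{-1}\Phi^*$ has finite order, and the two commute.
So $(g\circ\Phi)^*$ is not diagonalizable.

Let $A$ be a sufficiently ample line bundle on $S$,
and let $\nu:X\to S$ be the cover obtained by taking the $p$-th root of a general section of $A^{\otimes p}$.
The section has finitely many critical points, so $X$ is normal.
The divisor $K_X\sim(p-1)\nu^*A$ is ample.
The extension of $(g\circ\Phi)^*$ to the perfect closure of $k(S)$
sends $k(X)\subset k(S)^{1/p}$ into $k(S)\subset k(X)$.
Hence $g\circ\Phi$ lifts to the required endomorphism of $X$.
\end{proof}

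The second example shows that Theorem~\ref{main-bij} needs the Jordan block.

\begin{ex}[cf.\ Theorem~\ref{main-bij}]\label{ex-plane}
For every $p$, there is a bijective endomorphism $f$ of $\mathbb P^2$
such that no iterate of $f$ becomes a Frobenius morphism followed by an isomorphism
on any purely inseparable model of $\mathbb P^2$.
\end{ex}

\begin{proof}[Construction]
The map $(x,y)\mapsto(y,x^p+y)$ is bijective on $\mathbb A^2$. Its square
$$f(x,y)=(x^p+y,\ x^p+y^p+y)$$
extends to a bijective endomorphism of $\mathbb P^2$ of degree $p^2$.
Suppose that $(f^m)^*E=E^{p^m}$ for some model $E$ of $K=k(x,y)$ and some $m\geq1$.
Choose $c$ with $E^{p^c}\subset K\subset E^{1/p^c}$.
Then $(f^{mn})^*K\subset K^{p^{mn-2c}}$, so $(f^{mn})^*dy=0$ for $n\gg0$.
But $f^*dy=dy$.
\end{proof}

\end{document}
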